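\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}
\usepackage[nameinlink,capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Fair Lotteries Under Binary Marginals:\\Beyond Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries over complete allocations of indivisible items that are envy-free in expectation and envy-free up to one item (EF1) in every outcome. Such lotteries exist for additive valuations, and it is open whether they exist for all monotone goods. For valuations with \emph{binary marginals}, existence was known under the additional assumption of submodularity. We settle the binary-marginal case in full: the desired lottery always exists, for goods as well as for chores, with any number of agents and arbitrary complementarities. Its ex-ante guarantee holds in the sense of stochastic dominance, it has at most as many outcomes as there are agents, and its bundles can be taken to be intervals in any prescribed order of the items. Without the interval requirement, a lottery can be computed in polynomial time for chores, and with polynomially many value queries and in fixed-parameter time for goods. The question for general monotone goods remains open.
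\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When two people want the same indivisible object, every way of allocating it creates envy. There are two standard remedies. One can randomize, so that nobody is envious in expectation, or one can tolerate envy that disappears when a single item is removed. \emph{Best-of-both-worlds} fairness asks for both at once: a lottery that is envy-free ex ante and whose outcomes are all envy-free up to one item (EF1). Aziz, Freeman, Shah, and Vaish~\cite{afsv} proved that such a lottery exists for additive valuations.

Much less is known without additivity. The usual method first finds an envy-free fractional allocation and then implements it as a lottery. An agent who sees items as complements, however, cares about which items arrive together, and a fractional allocation does not record this. A recent alternative derives lotteries from EF1 allocations that can be made envy-free with subsidies, but such allocations need not exist even for submodular goods~\cite{pv}.

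This paper resolves the question for valuations with \emph{binary marginals}, also called dichotomous valuations, in which an additional item changes the value of a bundle by zero or one. These valuations arise when an agent counts something, such as the number of disjoint teams that she can staff from a set of workers, or the number of machines that she needs for a set of jobs. Babaioff, Ezra, and Feige~\cite{bef} obtained a best-of-both-worlds lottery for the submodular members of this class, which are the rank functions of matroids. Neither example is submodular in general. For the whole class, strong deterministic guarantees are available~\cite{bsy,bkns,twyz}, but to our knowledge no envy-free lottery over complete EF1 allocations was known.

Our argument rests on an integrality observation. Suppose that any two possible outcomes of a random bundle differ by at most one item in each direction. Then every agent's value for that bundle takes at most two consecutive integer values, so its distribution is determined by its mean. Comparisons between expectations therefore yield comparisons in each individual outcome. It remains to find an envy-free lottery with so little variation, and we obtain one by cutting a line of items and rounding all the cuts with a single random shift.

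\subsection*{Our contributions}

Throughout, $n$ is the number of agents and $m$ is the number of items.

\medskip\noindent\textbf{Existence} (\Cref{sec:steady,sec:existence}).
Every instance with binary marginals admits a lottery over at most $n$ complete allocations that is ex-ante envy-free and ex-post EF1 (\Cref{thm:main}). Each agent's value for her own bundle stochastically dominates her value for every other bundle. The result therefore also holds after any nondecreasing transformation of each valuation. For goods, the lottery can be chosen to complete a given envy-free partial allocation without making any agent worse off in any outcome (\Cref{thm:extension}).

\medskip\noindent\textbf{Computation} (\Cref{sec:computation}).
For chores we give a polynomial-time algorithm (\Cref{thm:chores}). For goods we give an algorithm that makes $O(n^2m+n^4)$ value queries and runs in time $n^{O(n)}\operatorname{poly}(m)$ (\Cref{thm:goods}).

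\medskip\noindent\textbf{Groups} (\Cref{sec:groups}).
The existence result extends to agents who are to be divided into groups of prescribed sizes, with one shared bundle per group (\Cref{thm:groups}).

\section{Related work}

\paragraph{Best-of-both-worlds fairness.}
\Cref{tab:known} lists the closest results. The lottery of Babaioff et al.~\cite{bef} for matroid-rank valuations also provides truthfulness, efficiency, and envy-freeness up to any item (EFX). Shah and Verma~\cite{sv} treat valuations whose \emph{values} lie in $\{0,1\}$ and obtain an envy-free lottery over Pareto-optimal EF1 allocations. We recover the ex-ante and EF1 guarantees of the first result, and of the monotone case of the second, on a larger domain. We do not claim their other properties.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Domain & Ex ante & Ex post & Source\\
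\midrule
Additive goods & EF & EF1 & \cite{afsv}\\
Additive goods and chores & EF & EF1 & \cite{mixed}\\
Multi-demand goods & EF & EF1 & \cite{hsv}\\
Matroid-rank goods & EF & EFX & \cite{bef}\\
Normalized Boolean valuations & EF & EF1 & \cite{sv}\\
Subadditive goods & $\frac12$-EF & EF1 & \cite{fmnp}\\
Monotone goods & $\frac12$-EF & EFX, partial allocations & \cite{kpvvy}\\
\midrule
Binary marginals, goods or chores & EF & EF1 & \Cref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Envy guarantees of lotteries. Here EF stands for envy-freeness.}
\label{tab:known}
\end{table}

\paragraph{Binary marginals.}
For goods, Bu, Song, and Yu~\cite{bsy} prove that EFX allocations exist, and Barman et al.~\cite{bkns} prove that a subsidy of at most one per agent eliminates envy. For chores, Tao, Wu, Yu, and Zhou~\cite{twyz} compute an envy-free allocation that leaves fewer than $n$ items unallocated. Our algorithm for chores uses their update rules and adds a randomized final step.

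\paragraph{Cutting a line.}
Our fixed-point lemma is a variant of the classical envy-free division theorems of Stromquist~\cite{stromquist} and Su~\cite{su}. Its proof follows Gale's method of averaging demands and extracting a matching from a doubly stochastic matrix~\cite{gale}. Continuous divisions are rounded to single approximately fair allocations by Bil\`o et al.~\cite{bilo}, Igarashi~\cite{igarashi}, and Dupr\'e la Tour and Igarashi~\cite{di}. Topological arguments are applied to expected values of random bundles in~\cite{df,ds,crds}. Rounding with one common shift is Madow's systematic sampling~\cite{madow}. What we add is that, with this rounding and binary marginals, exact ex-ante envy-freeness forces \emph{every} outcome to be EF1.

\section{Preliminaries}
\label{sec:prelim}

Let $N=[n]$ be the set of agents and $M$ a set of $m$ items. A \emph{partial allocation} is a tuple $(A_1,\ldots,A_n)$ of pairwise disjoint subsets of $M$. It is \emph{complete} if their union is $M$. Agent $i$ has a valuation $v_i:2^M\to\mathbb Z$ with $v_i(\varnothing)=0$. We write $S+e$ for $S\cup\{e\}$.

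\begin{definition}[Binary marginals]
A valuation $v$ is a \emph{binary-goods valuation} if $v(S+e)-v(S)\in\{0,1\}$ for all $S\subseteq M$ and $e\notin S$. It is a \emph{binary-chores valuation} if its cost function $c=-v$ is a binary-goods valuation.
\end{definition}

Algorithms access valuations through value queries, each of which returns $v_i(S)$ for a specified agent $i$ and bundle $S$.

\subsection{Ex-post fairness}

A partial allocation $A$ is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j\in N$. It is \emph{EF1} if, for all $i,j\in N$, there is a set $D$ of at most one item such that
\[
v_i(A_i\setminus D)\ge v_i(A_j\setminus D).
\]
For goods, the relevant item is removed from $A_j$. For chores, it is removed from $A_i$.

\subsection{Ex-ante fairness}

A \emph{lottery} is a random complete allocation $A$. The \emph{outcomes} of a random allocation or bundle are the values that it takes with positive probability.

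\begin{definition}[Fair lotteries]
A lottery is \emph{ex-ante envy-free} if $\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for all $i,j\in N$. It is \emph{stochastically envy-free} if
\[
\Pr[v_i(A_i)\ge t]\ \ge\ \Pr[v_i(A_j)\ge t]
\qquad\text{for all } i,j\in N \text{ and } t\in\mathbb R.
\]
It is \emph{ex-post EF1} if all its outcomes are EF1.
\end{definition}

\begin{remark}
\label{rem:transform}
Stochastic envy-freeness implies ex-ante envy-freeness. Both stochastic envy-freeness and ex-post EF1 are preserved when each $v_i$ is replaced by $\varphi_i\circ v_i$ for a nondecreasing function $\varphi_i:\mathbb Z\to\mathbb R$. Our existence results thus extend to all such real-valued valuations.
\end{remark}

\section{From Ex-Ante to Ex-Post Fairness}
\label{sec:steady}

This section identifies lotteries for which ex-ante envy-freeness implies the other two guarantees.

\subsection{Steady bundles}

\begin{definition}
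A random bundle is \emph{steady} if any two of its outcomes $S,T$ satisfy $|S\setminus T|\le1$.
\end{definition}

\begin{lemma}
\label{lem:two-level}
Let $X$ be a steady random bundle, let $w$ be a binary-goods valuation, and put $\ell=\floor{\E[w(X)]}$. For every outcome $S$ of $X$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w(S)\in\{\ell,\ell+1\}$;
\item there is a set $D\subseteq S$ with $|D|\le1$ and $w(S\setminus D)\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be an outcome of minimum value. For any outcome $S$, the set $D=S\setminus T$ has at most one element. Monotonicity and the bound on marginals give
\[
w(S\setminus D)\le w(T)\le w(S)\le w(S\setminus D)+1\le w(T)+1.
\]
Since $T$ has positive probability, it follows that $w(T)\le\E[w(X)]<w(T)+1$. As $w(T)$ is an integer, $\ell=w(T)$. Both claims now follow from the displayed inequalities.
\end{proof}

\begin{proposition}[Transfer]
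\label{prop:transfer}
Let $v$ be a binary-goods or binary-chores valuation. Let $X$ and $Y$ be steady random bundles that are always disjoint and satisfy $\E[v(X)]\ge\E[v(Y)]$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pr[v(X)\ge t]\ge\Pr[v(Y)\ge t]$ for every $t\in\mathbb R$;
\item for every outcome $(S,T)$ of $(X,Y)$, there is a set $D$ with $|D|\le1$ and $v(S\setminus D)\ge v(T\setminus D)$.
\end{enumerate}
In particular, under binary marginals, an ex-ante envy-free lottery with steady bundles is stochastically envy-free and ex-post EF1.
\end{proposition}

\begin{proof}
\emph{Part (a).}
By \Cref{lem:two-level}(a), applied to $v$ or to $-v$, each of $v(X)$ and $v(Y)$ is supported on at most two consecutive integers. Any random variable $Z$ with this property satisfies
\[
\Pr[Z\ge t]=\min\bigl\{1,\max\{0,\E[Z]-t+1\}\bigr\}
\qquad\text{for every integer } t.
\]
The right-hand side is nondecreasing in $\E[Z]$. This proves the claim for integer thresholds, and hence for all thresholds.

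\emph{Part (b).}
For goods, apply \Cref{lem:two-level}(b) to $Y$ and \Cref{lem:two-level}(a) to $X$. We obtain $D\subseteq T$ with $|D|\le1$ and
\[
v(T\setminus D)\le\floor{\E[v(Y)]}\le\floor{\E[v(X)]}\le v(S)=v(S\setminus D).
\]
For chores, put $c=-v$, so that $\E[c(X)]\le\E[c(Y)]$. The same lemma, applied to $c$, gives $D\subseteq S$ with $|D|\le1$ and
\[
c(S\setminus D)\le\floor{\E[c(X)]}\le\floor{\E[c(Y)]}\le c(T)=c(T\setminus D).\qedhere
\]
\end{proof}

\subsection{Rounding cuts with a common shift}
\label{sec:cuts}

Fix disjoint bundles $B_1,\ldots,B_r$, and list the items outside their union as $g_1,\ldots,g_k$. We have $r=n$ everywhere except in \Cref{sec:groups}. A \emph{cut vector} is an integer vector $a=(a_0,\ldots,a_r)$ with $0=a_0\le a_1\le\cdots\le a_r=k$. It defines a partition of $M$ into the bundles
\[
X_j(a)=B_j\cup\{g_t:a_{j-1}<t\le a_j\},\qquad j\in[r].
\]
Two cut vectors $a,a'$ are \emph{adjacent} if $a'-a$ or $a-a'$ lies in $\{0,1\}^{r+1}$.

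\begin{lemma}
\label{lem:adjacent}
If the outcomes of a random cut vector $a$ are pairwise adjacent, then every $X_j(a)$ is steady.
\end{lemma}

\begin{proof}
Let $b,b'$ be outcomes with $b'-b\in\{0,1\}^{r+1}$. Then
\[
X_j(b)\setminus X_j(b')\subseteq\{g_t:b_{j-1}<t\le b'_{j-1}\},
\qquad
X_j(b')\setminus X_j(b)\subseteq\{g_t:b_j<t\le b'_j\}.
\]
Each set on the right has at most one element.
\end{proof}

Let $\Delta=\{x\in\mathbb R_{\ge0}^r:\sum_jx_j=k\}$. For $x\in\Delta$, put $s_0=0$ and $s_j=x_1+\cdots+x_j$. For $u\in[0,1)$, define the cut vector
\[
a(x,u)=\bigl(\floor{s_0+u},\floor{s_1+u},\ldots,\floor{s_r+u}\bigr).
\]
Let $U$ be uniform on $[0,1)$, and set
\[
X_j^x=X_j(a(x,U)),\qquad f_{ij}(x)=\E[v_i(X_j^x)].
\]

\begin{lemma}
\label{lem:shift}
For every $x\in\Delta$, the random partition $(X_1^x,\ldots,X_r^x)$ has at most $r$ outcomes, and its bundles are steady. If $x_j=0$, then $X_j^x=B_j$. Each $f_{ij}$ is continuous on $\Delta$.
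\end{lemma}

\begin{proof}
As $u$ increases through $[0,1)$, the first and last coordinates of $a(x,u)$ stay fixed. Each of the other $r-1$ coordinates changes at most once, by increasing by one. There are therefore at most $r$ outcomes, and they are pairwise adjacent. \Cref{lem:adjacent} gives steadiness. If $x_j=0$, then cuts $j-1$ and $j$ coincide, so $X_j^x=B_j$.

Let $x'\in\Delta$ have partial sums $s'_j$. Since $\Pr[\floor{s+U}\ne\floor{s'+U}]\le|s-s'|$ for all real $s,s'$, we have
\[
\Pr[X_j^x\ne X_j^{x'}]\le|s_{j-1}-s'_{j-1}|+|s_j-s'_j|.
\]
The valuation $v_i$ is bounded, so $f_{ij}$ is continuous.
\end{proof}

\section{Existence of Best-of-Both-Worlds Lotteries}
\label{sec:existence}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Suppose that each agent has a binary-goods or a binary-chores valuation. Then there is a lottery over at most $n$ complete allocations that is stochastically envy-free, hence ex-ante envy-free, and ex-post EF1. For any prescribed linear order on $M$, the lottery can be chosen so that every bundle in every outcome is a possibly empty interval.
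\end{theorem}

We derive it from a statement about completing partial allocations, which is also needed for our algorithm.

\begin{theorem}
\label{thm:extension}
Suppose that all valuations are binary-goods valuations, or all are binary-chores valuations. Let $B$ be an envy-free partial allocation, and order its unallocated items arbitrarily. There are $x\in\Delta$ and a permutation $\pi$ of $N$ such that the lottery $A_i=X^x_{\pi(i)}$ is stochastically envy-free and ex-post EF1. For goods, every outcome also satisfies $v_i(A_i)\ge v_i(B_i)$ for all $i\in N$.
\end{theorem}

\subsection{A fixed-point lemma}

The following lemma supplies the ex-ante guarantee. It allows several agents to share a bundle, which will be useful in \Cref{sec:groups}.

\begin{lemma}
\label{lem:fixed-point}
In the setting of \Cref{sec:cuts}, suppose that all valuations are nondecreasing or all are nonincreasing. Let $h:N\to[r]$ be a surjection with
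\[
v_i(B_{h(i)})\ge v_i(B_j)\qquad\text{for all } i\in N,\ j\in[r],
\]
and put $n_j=|h^{-1}(j)|$. Then there are $x\in\Delta$ and $\pi:N\to[r]$ such that $|\pi^{-1}(j)|=n_j$ and $f_{i\pi(i)}(x)\ge f_{ij}(x)$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
If $k=0$, take $\pi=h$. Assume $k\ge1$ and fix $\varepsilon>0$. Give each agent a bonus for her initial position by setting
\[
f^\varepsilon_{ij}(x)=f_{ij}(x)+\varepsilon\,\mathbf 1[j=h(i)].
\]
Define
\[
\omega_{ij}(x)=\max\Bigl\{0,\ f^\varepsilon_{ij}(x)-\max_{l}f^\varepsilon_{il}(x)+\varepsilon\Bigr\},
\qquad
w_{ij}(x)=\frac{\omega_{ij}(x)}{\sum_l\omega_{il}(x)}.
\]
The denominator is at least $\varepsilon$, so these functions are continuous by \Cref{lem:shift}. Let $d_j(x)=\sum_iw_{ij}(x)$ be the demand for position $j$. The demands sum to $n$.

\emph{Boundary behavior.}
Suppose that $x_j=0$, so that $X_j^x=B_j$. If the valuations are nondecreasing, every agent $i$ with $h(i)\ne j$ has
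\[
f^\varepsilon_{ij}(x)=v_i(B_j)\le v_i(B_{h(i)})\le f_{ih(i)}(x)=f^\varepsilon_{ih(i)}(x)-\varepsilon.
\]
Thus $w_{ij}(x)=0$ for these agents, and $d_j(x)\le n_j$. If the valuations are nonincreasing, every agent $i$ with $h(i)=j$ has, for all $l\ne j$,
\[
f^\varepsilon_{il}(x)\le v_i(B_l)\le v_i(B_j)=f^\varepsilon_{ij}(x)-\varepsilon.
\]
Thus $w_{ij}(x)=1$ for these agents, and $d_j(x)\ge n_j$.

Put $z_j=n_j-d_j$ in the first case and $z_j=d_j-n_j$ in the second. In both cases, $\sum_jz_j(x)=0$, and $x_j=0$ implies $z_j(x)\ge0$.

\emph{Balancing the demands.}
Write $z_j^+=\max\{z_j,0\}$. By Brouwer's theorem, the continuous map $F:\Delta\to\Delta$ given by
\[
F_j(x)=\frac{k\,\bigl(x_j+z_j^+(x)\bigr)}{k+\sum_lz_l^+(x)}
\]
has a fixed point $x$. Suppose that $z(x)\ne0$. Then $\sum_lz_l^+(x)>0$, and $z_j(x)<0$ for some $j$. For this $j$, the equation $F_j(x)=x_j$ forces $x_j=0$, which contradicts the boundary behavior. Hence $d_j(x)=n_j$ for all $j$.

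\emph{Assigning the agents.}
Replace column $j$ of the matrix $(w_{ij}(x))$ by $n_j$ copies, each divided by $n_j$. The resulting $n\times n$ matrix is doubly stochastic. By the Birkhoff--von Neumann theorem, its positive entries contain a perfect matching. This gives a map $\pi$ with $|\pi^{-1}(j)|=n_j$ and $w_{i\pi(i)}(x)>0$ for all $i$. By the definition of the weights,
\[
f_{i\pi(i)}(x)\ge f_{ij}(x)-2\varepsilon\qquad\text{for all } i,j.
\]
Now let $\varepsilon$ tend to zero. Along a subsequence, $\pi$ is constant and $x$ converges in the compact set $\Delta$. Continuity of the $f_{ij}$ completes the proof.
\end{proof}

\subsection{Proofs of the existence theorems}

\begin{proof}[Proof of \Cref{thm:extension}]
Apply \Cref{lem:fixed-point} with $r=n$ and $h(i)=i$. The resulting $\pi$ is a permutation, and the lottery $A_i=X^x_{\pi(i)}$ is ex-ante envy-free. Its bundles are steady by \Cref{lem:shift}. \Cref{prop:transfer} shows that it is stochastically envy-free and ex-post EF1.

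For goods, $f_{i\pi(i)}(x)\ge f_{ii}(x)\ge v_i(B_i)$, and $v_i(B_i)$ is an integer. By \Cref{lem:two-level}(a), every outcome satisfies
\[
v_i(A_i)\ge\floor{f_{i\pi(i)}(x)}\ge v_i(B_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
If all valuations are of the same kind, apply \Cref{thm:extension} to the empty partial allocation and the prescribed order. All bundles are then intervals, and \Cref{lem:shift} bounds the number of outcomes by $n$.

Otherwise, use this construction to divide all items among the agents with binary-goods valuations, and give the empty bundle to everyone else. The empty bundle is a best bundle under a binary-chores valuation and a worst bundle under a binary-goods valuation. Hence the additional comparisons are envy-free in every outcome.
\end{proof}

\section{Computing the Lottery}
\label{sec:computation}

We now drop the interval requirement. Both algorithms first build an envy-free partial allocation with fewer than $n$ unallocated items, and then distribute those items at random. Both output the lottery as an explicit list of allocations and probabilities.

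\subsection{The goods side}

\begin{theorem}
\label{thm:goods}
For binary-goods valuations, a stochastically envy-free and ex-post EF1 lottery over at most $n$ complete allocations can be computed with $O(n^2m+n^4)$ value queries in time $n^{O(n)}\operatorname{poly}(m)$.
\end{theorem}

The first stage repeats the following step.

\begin{lemma}
\label{lem:augment}
For binary-goods valuations, let $B$ be an envy-free partial allocation with at least $n$ unallocated items. An envy-free partial allocation with fewer unallocated items can be found in polynomial time with $O(n^2)$ value queries.
\end{lemma}

\begin{proof}
Choose distinct unallocated items $e_1,\ldots,e_n$, and put $\ell_i=v_i(B_i)$. Form a bipartite graph between agents and bundles, joining $i$ to $j$ when $v_i(B_j)=\ell_i$. Give this edge the weight
\[
\gamma_{ij}=v_i(B_j+e_j)-v_i(B_j)\in\{0,1\}.
\]
The identity is a perfect matching. Compute a maximum-weight perfect matching $\pi$ and an optimal dual solution $(y,p)$. Thus $y_i+p_j\ge\gamma_{ij}$ on every edge, with equality on $\pi$. Shifting $y$ and $p$ in opposite directions, we may assume $\min_jp_j=0$.

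Let $B'_j=B_j+e_j$ if $p_j=0$, and $B'_j=B_j$ otherwise. Give $B'_{\pi(i)}$ to agent $i$. At least one new item is allocated. Agent $i$ values her new bundle at least $\ell_i$, and she values every bundle at most $\ell_i+1$.

Suppose that $v_i(B'_j)=\ell_i+1$ for some $j$. Then $(i,j)$ is an edge, $\gamma_{ij}=1$, and $p_j=0$. Hence $y_i\ge1$, and
\[
1\ge\gamma_{i\pi(i)}=y_i+p_{\pi(i)}\ge1+p_{\pi(i)}\ge1.
\]
It follows that $p_{\pi(i)}=0$ and $\gamma_{i\pi(i)}=1$. Agent $i$ therefore values her own bundle at $\ell_i+1$ as well, so the new allocation is envy-free.
\end{proof}

\begin{proof}[Proof of \Cref{thm:goods}]
Start from the empty partial allocation and apply \Cref{lem:augment} until the number $k$ of unallocated items is less than $n$. This takes at most $m$ steps. Call the result $B$, and order the remaining items. There are $O(n^3)$ bundles of the form $X_j(a)$, so $O(n^4)$ further queries reveal every value needed below.

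Enumerate all triples consisting of a cut vector $a$, an ordering $\rho$ of $\{1,\ldots,n-1\}$, and a permutation $\pi$ of $N$. There are at most $n^{3n}$ triples. For $q=0,\ldots,n-1$, let $a^q$ be obtained from $a$ by adding one to the coordinates $\rho(1),\ldots,\rho(q)$. Let $Q$ be the set of indices $q$ for which $a^q$ is a cut vector. Test whether the linear system
\[
\lambda\ge0,\qquad\sum_{q\in Q}\lambda_q=1,\qquad
\sum_{q\in Q}\lambda_q\bigl(v_i(X_{\pi(i)}(a^q))-v_i(X_j(a^q))\bigr)\ge0\quad(i,j\in N)
\]
is feasible.

Any feasible solution describes an ex-ante envy-free lottery with at most $n$ outcomes. The vectors $a^q$ are pairwise adjacent, so \Cref{lem:adjacent,prop:transfer} give both required guarantees.

Some system is feasible. To see this, take $x$ and $\pi$ from \Cref{thm:extension} and put $a=a(x,0)$. Let $\rho$ list the interior coordinates in the order in which they increase as $u$ grows, breaking ties arbitrarily and placing those that never increase last. Every outcome of $a(x,U)$ is then one of the $a^q$, and their probabilities solve the system. Each system has polynomial size, which gives the stated running time.
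\end{proof}

\subsection{The chores side}

For chores, the final stage needs no search. Rules 1 and 2 in the following proof are those of Tao et al.~\cite{twyz}; we include their justification for completeness.

\begin{theorem}
\label{thm:chores}
For binary-chores valuations, a stochastically envy-free and ex-post EF1 lottery over at most $n$ complete allocations can be computed in polynomial time.
\end{theorem}

\begin{proof}
Write $c_i=-v_i$. Maintain an envy-free partial allocation $B$, initially empty, and let $P$ be the set of unallocated items. If $P$ becomes empty, return $B$ with probability one.

Otherwise, draw an arc $i\to j$ whenever $c_i(B_j)=c_i(B_i)$, including all loops. If there is no arc $i\to j$, then envy-freeness and integrality give
\begin{equation}
\label{eq:gap}
c_i(B_j)\ge c_i(B_i)+1.
\end{equation}
Choose a strongly connected component $K$ with no outgoing arc, and use the first applicable rule.

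\emph{Rule 1: some arc $i\to j$ inside $K$ and some $e\in P$ satisfy $c_i(B_j+e)=c_i(B_j)$.}
Choose a simple directed cycle through this arc, possibly a loop. Each agent on the cycle takes the bundle of her successor, and $i$ also takes $e$. No agent's own cost changes, and the bundles have only been permuted or enlarged. The allocation remains envy-free.

If Rule 1 does not apply, then, since no arc leaves $K$,
\begin{equation}
\label{eq:unit}
c_i(B_j+e)=c_i(B_i)+1
\qquad\text{for all } i\in K,\text{ all arcs } i\to j,\text{ and all } e\in P.
\end{equation}

\emph{Rule 2: $|P|\ge|K|$.}
Give one new item to each agent in $K$. The cost of each such agent increases by one, and \eqref{eq:gap} and \eqref{eq:unit} show that she envies nobody. Agents outside $K$ keep their bundles, while the other bundles only grow. The allocation remains envy-free.

\emph{Rule 3: $|P|<|K|$.}
Write $K=\{i_0,\ldots,i_{b-1}\}$ and $P=\{e_0,\ldots,e_{k-1}\}$. Choose $s$ uniformly from $\{0,\ldots,b-1\}$, give $e_t$ to agent $i_{(t+s)\bmod b}$ for each $t$, and return the resulting lottery $A$.

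Each bundle receives at most one additional item, so all bundles are steady. Each agent in $K$ receives an item with probability $k/b$. For $i\in K$ and any arc $i\to j$, including the loop, \eqref{eq:unit} gives
\[
\E[c_i(A_j)]=c_i(B_i)+k/b.
\]
For all other $j$, the expected cost is larger by \eqref{eq:gap}. Agents outside $K$ envy nobody in any outcome. The lottery is thus ex-ante envy-free, and \Cref{prop:transfer} applies. It has at most $b\le n$ outcomes.

Rules 1 and 2 each allocate at least one item, so there are at most $m$ iterations. Each takes polynomial time.
\end{proof}

\section{Groups of Prescribed Sizes}
\label{sec:groups}

In the variable-group model~\cite{ksv,ss}, the designer divides the agents into groups and gives each group one bundle, which every member evaluates with her own valuation. The fairness notions of \Cref{sec:prelim} extend by having each agent compare the bundle of her group with that of every other group.

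\begin{theorem}
\label{thm:groups}
Let $n_1,\ldots,n_r$ be positive integers with sum $n$. Suppose that all valuations are binary-goods valuations, or all are binary-chores valuations. There is a fixed partition of the agents into groups of these sizes, together with a lottery over at most $r$ complete allocations to the groups, that is stochastically envy-free and ex-post EF1 for every agent.
\end{theorem}

\begin{proof}
Take $B_1=\cdots=B_r=\varnothing$ and any map $h:N\to[r]$ with $|h^{-1}(j)|=n_j$. Let $x$ and $\pi$ be given by \Cref{lem:fixed-point}. Group $j$ consists of the agents in $\pi^{-1}(j)$ and receives $X_j^x$. The claim follows from \Cref{lem:shift,prop:transfer}.
\end{proof}

\section{Discussion}

Under binary marginals, complementarities are no obstacle to combining exact ex-ante envy-freeness with ex-post EF1. We have not resolved the question for all monotone goods. \Cref{lem:fixed-point} holds in that generality, but \Cref{prop:transfer} uses the fact that one item moves a bundle by at most one level. Without this property, an agent may prefer a random bundle because of a single very valuable outcome, even though its other outcomes are poor.

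Two further questions concern binary-goods valuations themselves. The first is whether the factor $n^{O(n)}$ in \Cref{thm:goods} can be removed; by \Cref{lem:augment}, only the placement of fewer than $n$ goods is at issue. The second is whether ex-post EF1 can be strengthened to EFX, which is attainable on its own throughout this domain~\cite{bsy}, and together with ex-ante envy-freeness for matroid-rank valuations~\cite{bef}.

\end{document}
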